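\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\Pic{\mathrm{Pic}}

\begin{document}

\title{Minimal resolutions of points on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Musta\c{t}\u{a}'s Minimal Resolution Conjecture for a general polarized $K3$ surface $X\subseteq \PP^g$ of any genus $g\geq 4$, and we compute all graded Betti numbers of $\gamma$ general points of $X$ for every $\gamma\geq 4g+4$. The conjecture was previously known for general quartic surfaces. The proof establishes interpolation for the exterior powers of the kernel bundle of $X$, by specializing first to an elliptic and then to a hyperelliptic $K3$ surface.
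\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a general finite subset $\Gamma$ of a complex projective variety $X\subseteq \PP^r$ is determined by that of $X$ and by the number $\gamma$ of points. The \emph{Minimal Resolution Conjecture}, formulated by Lorenzini \cite{Lo} for $X=\PP^r$ and by Musta\c{t}\u{a} \cite{Mu} in general, makes a similar prediction for the graded Betti numbers
$$b_{p,q}(\Gamma):=\dim \mathrm{Tor}^S_p\bigl(S(\Gamma),\mathbb C\bigr)_{p+q},$$
where $S$ and $S(\Gamma)$ are the homogeneous coordinate rings of $\PP^r$ and $\Gamma$. Let $P$ be the Hilbert polynomial of $X$ and suppose that
\begin{equation}\label{eq:u}
P(u-1)\leq \gamma<P(u),
\end{equation}
for an integer $u>\mathrm{reg}(\I_{X/\PP^r})$. Then the Betti table of $\Gamma$ consists of the Betti table of $X$ and of two further rows, indexed by $u-1$ and $u$, see \cite{Mu}, \cite{FMP}. The conjecture holds for $X$ if, for all such $\gamma$ and all $p$, one has
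\begin{equation}\label{eq:mrc}
b_{p+1,u-1}(\Gamma)\cdot b_{p,u}(\Gamma)=0.
\end{equation}
The difference of the two factors is known in advance, so (\ref{eq:mrc}) determines the entire table.

For curves the problem is well understood. Farkas, Musta\c{t}\u{a} and Popa \cite{FMP} proved the conjecture for canonical curves and showed that it fails for curves of large degree. Extending results of \cite{AFO}, Farkas and Larson \cite{FLa} proved it for general curves of degree at least $2r$ in $\PP^r$. For $X=\PP^r$ it holds when $\gamma$ is very large \cite{HS}, but not for every $\gamma$, see \cite{EPSW}. Less is known for surfaces. The conjecture has been established for smooth quadrics \cite{GMR}, for cubics \cite{Ca}, \cite{MP}, \cite{MRP2}, and for certain values of $\gamma$ on del Pezzo surfaces \cite{MRP1}. Closest to the present paper is the theorem of Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}, who proved it for a general quartic surface by performing Gorenstein links on a special quartic. In $\PP^3$ it suffices to control the two ends of the resolution, which is no longer the case in higher codimension.

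We settle the conjecture for general $K3$ surfaces of all remaining degrees. Let $\F_g$ be the irreducible $19$-dimensional moduli space of pairs $[X,H]$, where $X$ is a $K3$ surface and $H$ is a primitive ample line bundle with $H^2=2g-2$. For $g\geq 3$, a general such $X$ is embedded by $|H|$ in $\PP^g$, with Hilbert polynomial $P(t)=(g-1)t^2+2$.

\begin{theorem}\label{thm:mrc}
The Minimal Resolution Conjecture holds for a general polarized $K3$ surface $X\subseteq \PP^g$ of genus $g\geq 4$.
\end{theorem}

Here \emph{general} refers to a single non-empty Zariski open subset of $\F_g$, independent of $\gamma$. Since $\mathrm{reg}(\I_{X/\PP^g})=4$, Theorem \ref{thm:mrc} concerns sets of $\gamma\geq 16g-14$ points. Our methods apply to much smaller sets as well. We introduce the numbers
\begin{equation}\label{eq:tau}
\tau(p,q):=P(q)-2pq+\frac{p}{g}\bigl(2p+2q-g-1\bigr),
\end{equation}
which satisfy $\tau(0,q)=P(q)$ and $\tau(g,q)=P(q-1)$.

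\begin{theorem}\label{thm:betti}
Let $[X,H]\in \F_g$ be general, where $g\geq 4$. Let $\Gamma\subseteq X$ be a general set of $\gamma\geq 4g+4$ points and define $u\geq 2$ by \emph{(\ref{eq:u})}. Then $b_{p,q}(\Gamma)=b_{p,q}(X)$ for $q\neq u-1,u$, whereas for $0\leq p\leq g$ one has
\begin{align*}
b_{p+1,u-1}(\Gamma)&=b_{p+1,u-1}(X)+\binom{g}{p}\max\bigl\{\tau(p,u)-\gamma,\ 0\bigr\},\\
b_{p,u}(\Gamma)&=b_{p,u}(X)+\binom{g}{p}\max\bigl\{\gamma-\tau(p,u),\ 0\bigr\}.
\end{align*}
The same holds for $2g+8\leq \gamma\leq 4g+3$, except that $b_{g-1,2}(\Gamma)$ and $b_{g-2,3}(\Gamma)$ may both be smaller by one.
\end{theorem}

The numbers $b_{p,q}(X)$ are known by Voisin's work on Green's Conjecture \cite{V1}, \cite{V2}, so these formulas are explicit. For instance, $30$ general points on a general $K3$ surface of genus $6$ have the following Betti table:
$$
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
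0&1&-&-&-&-&-&-\\
1&-&6&5&-&-&-&-\\
2&-&17&72&96&30&-&-\\
3&-&-&-&-&36&33&8
\end{array}
$$

\subsection{Kernel bundles and elliptic pencils.}
When $H$ is globally generated, its \emph{kernel bundle} $M_H$ is the rank $g$ vector bundle defined by the sequence
$$0\longrightarrow M_H\longrightarrow H^0(X,H)\otimes \OO_X\longrightarrow H\longrightarrow 0.$$
Throughout the paper we write
$$\B_{p,q}:=\bigwedge^p M_H\otimes H^{\otimes q}.$$
As we shall see, $\chi(X,\B_{p,q})=\binom{g}{p}\tau(p,q)$. We say that a vector bundle $\B$ on $X$ \emph{satisfies interpolation} if $H^1(X,\B)=H^2(X,\B)=0$ and the evaluation map $H^0(X,\B)\rightarrow H^0(\B_{|\Gamma})$ has maximal rank for a general finite set $\Gamma\subseteq X$ of any cardinality. Both theorems above are consequences of the following result.

\begin{theorem}\label{thm:interp}
Let $[X,H]\in \F_g$ be general, where $g\geq 4$. Then $\B_{p,q}$ satisfies interpolation for all pairs $(p,q)$ such that
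\begin{equation}\label{eq:range}
q\geq 3 \ \mbox{ and } \ 0\leq p\leq g, \qquad \mbox{or} \qquad q=2 \ \mbox{ and }\ 0\leq 2p\leq g-4.
\end{equation}
\end{theorem}

It is tempting to place the points on hyperplane sections $C\in |H|$ and to invoke \cite{FMP}. However, $M_{H|C}\cong M_{\omega_C}\oplus \OO_C$ is unstable, and one loses conditions at each such step. We specialize instead to a $K3$ surface carrying an elliptic pencil $|F|$ of degree $d>g$. On the fibres of this pencil $M_H$ is semistable, so that one fibre can absorb the fractional part of $\tau(p,q)$. The bundle $\B_{p,q}(-F)$ which is left over is studied on a further specialization, on which $H$ becomes hyperelliptic. There it is an extension of copies of just two line bundles. The main point is that $F$ can be chosen, depending on $p$ and $q$, so that these two line bundles have no higher cohomology and have the \emph{same} number of sections. One set of points then annihilates the cohomology of both.

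Several ingredients of this argument have precedents. Distributing points between a divisor and its complement is the \emph{m\'ethode d'Horace}, as in \cite{HS}. Specialization to hyperelliptic $K3$ surfaces was used to prove vanishing statements for kernel bundles of curves by Farkas and Kemeny \cite{FK} and by Farkas and Lelli-Chiesa \cite{FLC}. Farkas and Larson \cite{FLa} treat points on curves by combining one elliptic component with components on which the kernel bundle has integral slope.

Section \ref{sec:hyp} deals with the hyperelliptic surfaces. In Section \ref{sec:ell} we prove Theorem \ref{thm:interp} for each fixed pair $(p,q)$, and in Section \ref{sec:theta} we show that finitely many pairs suffice. The Betti numbers are computed in Section \ref{sec:betti}.

\section{Kernel bundles on hyperelliptic $K3$ surfaces}\label{sec:hyp}

We refer to \cite{Hu} for the basic theory of $K3$ surfaces. A class of self-intersection $-2$ will be called a \emph{root}. We shall need two facts about a divisor class $G$ on a $K3$ surface.
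\begin{itemize}
\item[(a)] If $G$ is big and nef but not globally generated, then $G=kE'+R$, where $k=G^2/2+1$, the curve $E'$ is elliptic and $R$ is a smooth rational curve with $E'\cdot R=1$. In particular $G\cdot E'=1$. See \cite{SD}.
\item[(b)] If $G$ is effective and primitive, $G^2\geq 0$, and $G\cdot \Delta\geq -1$ for every effective root $\Delta$, then $H^1(G)=0$. This is part of the theorem of Knutsen and Lopez \cite{KL}.
\end{itemize}

We fix $g\geq 4$ and positive integers $d,e$ such that
$$\kappa:=e\Bigl(d-\frac{(g-1)e}{2}\Bigr)>0.$$
Let $\Lambda_{d,e}:=\mathbb Z\cdot H\oplus \mathbb Z\cdot E\oplus \mathbb Z\cdot F$ be the even lattice with
$$H^2=2g-2,\qquad E^2=F^2=0,\qquad H\cdot E=2,\qquad H\cdot F=d,\qquad E\cdot F=e.$$
To a class $G\in \Lambda_{d,e}$ we attach the coordinates
$$\alpha(G):=G\cdot E\in \mathbb Z,\qquad \beta(G):=G\cdot H-\frac{g-1}{2}\,G\cdot E\in \frac{1}{2}\mathbb Z,$$
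as well as the coefficient $z(G)$ of $F$ in $G$. Thus $H$, $E$ and $F$ have coordinates $(2,g-1,0)$, $(0,2,0)$ and $(e,\kappa/e,1)$ respectively. One checks on this basis that
\begin{equation}\label{eq:form}
G\cdot G'=\frac{\alpha(G)\beta(G')+\beta(G)\alpha(G')}{2}-\kappa\, z(G)z(G').
\end{equation}
In particular $G^2=\alpha(G)\beta(G)-\kappa z(G)^2$, and $\Lambda_{d,e}$ has signature $(1,2)$.

\begin{proposition}\label{prop:hyp}
There exists a $K3$ surface $X_0$ with $\Pic(X_0)=\Lambda_{d,e}$, on which $H$ is globally generated and $|E|$ is an elliptic pencil. For $0\leq p\leq g$, one has an exact sequence
\begin{equation}\label{eq:filtration}
0\longrightarrow \OO_{X_0}(-pE)^{\oplus \binom{g-1}{p}}\longrightarrow \bigwedge^p M_H\longrightarrow \OO_{X_0}\bigl((g-p)E-H\bigr)^{\oplus \binom{g-1}{p-1}}\longrightarrow 0.
\end{equation}
\end{proposition}

\begin{proof}
A projective $K3$ surface with this Picard lattice exists by \cite[Corollary 2.9]{Mo}. Acting by $\pm 1$ and by reflections in roots, we may assume that $H+E$ is nef.

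No root $\Delta$ satisfies $\Delta\cdot E<0<\Delta\cdot H$. Indeed, such a class has $\alpha(\Delta)\leq -1$ and $\beta(\Delta)\geq \frac{g+1}{2}$, hence $\Delta^2\leq -\frac{g+1}{2}<-2$. Applying this to $\pm\Delta$, we find that $\Delta\cdot H$ and $\Delta\cdot E$ never have opposite signs. If $\Delta$ is effective their sum is non-negative, therefore both $H$ and $E$ are nef. The primitive isotropic class $E$ then defines an elliptic fibration $\pi\colon X_0\rightarrow \PP^1$. If $H$ had base points, we could write $H=gE'+R$ as in (a). From $2=H\cdot E\geq g\,E'\cdot E$ we would get $E'\cdot E=0$, that is, $E'=E$, contradicting $H\cdot E'=1$.

The bundle $\mathcal V:=\pi_*H$ has rank $2$, with $h^0(\mathcal V)=g+1$ and $h^1(\mathcal V)=0$. It cannot be $\OO_{\PP^1}(-1)\oplus \OO_{\PP^1}(g)$, for then $|H|$ would be composed with $\pi$. Hence $\mathcal V$ is globally generated of degree $g-1$, and the kernel of its evaluation map is $\OO_{\PP^1}(-1)^{\oplus (g-1)}$. The evaluation map of $H$ is the composition of the surjections $H^0(H)\otimes \OO_{X_0}\rightarrow \pi^*\mathcal V\rightarrow H$. Taking kernels, we obtain
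$$0\longrightarrow \OO_{X_0}(-E)^{\oplus (g-1)}\longrightarrow M_H\longrightarrow \OO_{X_0}\bigl((g-1)E-H\bigr)\longrightarrow 0,$$
and (\ref{eq:filtration}) follows by passing to exterior powers.
\end{proof}

By Riemann--Roch, the sequence (\ref{eq:filtration}) gives
\begin{equation}\label{eq:chi}
\begin{split}
\chi(\B_{p,q})&=\binom{g-1}{p}\bigl(P(q)-2pq\bigr)+\binom{g-1}{p-1}\bigl(P(q-1)+2(q-1)(g-p)\bigr)\\
&=\binom{g}{p}\tau(p,q).
\end{split}
\end{equation}
The Chern numbers involved depend only on $g,p,q$, so (\ref{eq:chi}) holds on every $K3$ surface with a globally generated line bundle $H$ of degree $2g-2$.

\begin{proposition}\label{prop:vanishing}
Assume that $\kappa>2$, or that $\kappa=\frac{3}{2}$. Let $G\in \Pic(X_0)$ be a class such that
$$z(G)=-1,\qquad G^2\geq 0,\qquad \alpha(G)>0,\qquad 2\beta(G)-\alpha(G)\geq 2.$$
Then $G\cdot \Delta\geq -1$ for every effective root $\Delta$, and $H^1(X_0,G)=H^2(X_0,G)=0$.
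\end{proposition}

\begin{proof}
Since $G^2\geq 0$ and $G\cdot E>0$, the class $G$ is effective and $H^2(X_0,G)=0$. It is also primitive, so by (b) only the first assertion needs a proof. Let $\Delta$ be an effective root with coordinates $(\alpha,\beta,z)$. Then $\alpha\geq 0$, because $E$ is nef, and $\alpha\beta=\kappa z^2-2$.

Suppose first that $z=0$. Then $\alpha$ is even and $\beta$ is an integer, hence $(\alpha,\beta)=(2,-1)$ and $G\cdot \Delta=\beta(G)-\frac{1}{2}\alpha(G)>0$.

Suppose next that $|z|=1$ and $\kappa=\frac{3}{2}$. Then $(\alpha,\beta)=(1,-\frac{1}{2})$, and (\ref{eq:form}) yields
$$G\cdot \Delta\geq \frac{2\beta(G)-\alpha(G)}{4}-\frac{3}{2}\geq -1.$$

In all other cases $\kappa z^2>2$, so $\alpha$ and $\beta$ are positive. So are $\alpha(G)$ and $\beta(G)$, and $\alpha(G)\beta(G)=G^2+\kappa\geq \kappa$. Applying the inequality between the arithmetic and the geometric mean to (\ref{eq:form}), we find
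$$G\cdot \Delta\geq \sqrt{\kappa(\kappa z^2-2)}-\kappa|z|>-2.$$
The last inequality holds because $\kappa(\kappa z^2-2)-(\kappa|z|-2)^2=4\kappa|z|-2\kappa-4>0$. As $G\cdot \Delta$ is an integer, the proof is complete.
\end{proof}

\section{Interpolation via elliptic fibrations}\label{sec:ell}

Let $\B$ be a vector bundle on a $K3$ surface $X$ with $\tau:=\chi(\B)/\mathrm{rk}(\B)\geq 0$. Surjectivity of the evaluation map is preserved when points are removed, and injectivity when points are added. Thus $\B$ satisfies interpolation if and only if there exist sets $\Gamma_-$ and $\Gamma_+$, consisting of $\lfloor \tau\rfloor$ and $\lceil \tau\rceil$ points respectively, with
\begin{equation}\label{eq:criterion}
H^1(X,\B\otimes \I_{\Gamma_-})=H^2(X,\B\otimes \I_{\Gamma_-})=0 \quad \mbox{and}\quad H^0(X,\B\otimes \I_{\Gamma_+})=0.
\end{equation}
It follows that interpolation is an open condition on the pair $(X,\B)$. We shall verify (\ref{eq:criterion}) using the sequence
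\begin{equation}\label{eq:horace}
0\longrightarrow \B(-Y)\otimes \I_Z\longrightarrow \B\otimes \I_{Z\cup Z'}\longrightarrow \B_{|Y}(-Z')\longrightarrow 0,
\end{equation}
where $Y\subseteq X$ is a smooth curve, and $Z\subseteq X\setminus Y$ and $Z'\subseteq Y$ are finite sets.

Let $X_0$ be as in Proposition \ref{prop:hyp}. The deformations of $X_0$ to which both $H$ and $F$ extend are parametrized by a smooth germ of dimension $18$. A very general member $X_1$ of this family has Picard group $\mathbb Z\cdot H\oplus \mathbb Z\cdot F$, and we call it an \emph{elliptic deformation} of $X_0$. We always take $X_1$ sufficiently close to $X_0$. Since $H^1(X_0,H)=0$, the bundle $H$ stays globally generated and the kernel bundles fit into a vector bundle on the total space of the family.

The next lemma relies on a divisibility property of the Picard group, in the manner of Lazarsfeld's argument in \cite{La}.

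\begin{lemma}\label{lem:semistable}
Assume $d>g$ and let $X_1$ be an elliptic deformation of $X_0$. Then $[X_1,H]\in \F_g$ and $|F|$ is an elliptic pencil. For a general $J\in |F|$, all the bundles $\bigwedge^p M_{H|J}$ are semistable.
\end{lemma}

\begin{proof}
The equation $(xH+zF)^2=2x\bigl(x(g-1)+zd\bigr)=-2$ forces $x=\pm 1$ and $zd=\mp g$, which is impossible. Thus $X_1$ has no roots and every effective class on it is nef. It follows that $H$ is ample and that $|F|$ is an elliptic pencil. Moreover, $H-F$ is not effective, since $(H-F)^2=2g-2-2d<0$. The restriction map $H^0(X_1,H)\rightarrow H^0(J,H_{|J})$ is therefore injective, that is,
\begin{equation}\label{eq:nosections}
H^0(J,M_{H|J})=0.
\end{equation}

Suppose that $M_{H|J}$, which has slope $-d/g$, is unstable for general $J$. The maximal destabilizing subbundle on the generic fibre of the pencil extends to a saturated subsheaf $A\subseteq M_H$, of rank $0<a<g$, with
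$$c_1(A)\cdot F>-\frac{ad}{g}>-d.$$
The intersection of $F$ with any class in $\Pic(X_1)$ is divisible by $d$, hence $c_1(A)\cdot F\geq 0$. For general $J$, the restriction $A_{|J}$ is then a subbundle of non-negative degree of the trivial bundle $H^0(X_1,H)\otimes \OO_J$. Such a subbundle is trivial, which contradicts (\ref{eq:nosections}). So $M_{H|J}$ is semistable and, the characteristic being zero, so are its exterior powers.
\end{proof}

We can now prove Theorem \ref{thm:interp} for one pair $(p,q)$ at a time.

\begin{theorem}\label{thm:fixed}
Let $g\geq 4$. For each pair $(p,q)$ in the range \emph{(\ref{eq:range})}, there is a non-empty Zariski open subset $U_{p,q}\subseteq \F_g$ over which $\B_{p,q}$ satisfies interpolation.
\end{theorem}

\begin{proof}
For $p=0$ and $p=g$ the bundle $\B_{p,q}$ is an ample line bundle and the statement is clear, so we assume $1\leq p\leq g-1$. It suffices to exhibit one point of $\F_g$ at which $H$ is globally generated and (\ref{eq:criterion}) holds. We set
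\begin{equation}\label{eq:de}
e:=\begin{cases} q-1 & \mbox{if } p+q\leq g,\\ q & \mbox{if } p+q\geq g+1,\end{cases}
\qquad\quad d:=g(e+1)+1-2p-2q,
\end{equation}
and consider the following two classes in $\Lambda_{d,e}$:
$$G_1:=qH-pE-F,\qquad G_2:=(q-1)H+(g-p)E-F.$$
In Lemma \ref{lem:numerics} below we check that $d>g$, that $G_1^2=G_2^2$, and that Proposition \ref{prop:vanishing} applies to both classes. On the surface $X_0$, the line bundles $G_1$ and $G_2$ thus have no higher cohomology and
$$h^0(X_0,G_1)=h^0(X_0,G_2)=:n.$$
If $Z$ is a general set of $n$ points, all cohomology groups of $G_1\otimes \I_Z$ and of $G_2\otimes \I_Z$ vanish. By (\ref{eq:filtration}), the bundle $\B_{p,q}(-F)$ is an extension of copies of $G_2$ by copies of $G_1$, hence
\begin{equation}\label{eq:acyclic}
H^i\bigl(\B_{p,q}(-F)\otimes \I_Z\bigr)=0\quad \mbox{for all } i.
\end{equation}

By semicontinuity, (\ref{eq:acyclic}) also holds for a set $Z$ of $n$ points on an elliptic deformation $X_1$ of $X_0$. We choose a general curve $J\in |F|$, in particular one disjoint from $Z$. From (\ref{eq:horace}) we obtain, for every finite set $Z'\subseteq J$, isomorphisms
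\begin{equation}\label{eq:transfer}
H^i\bigl(X_1,\B_{p,q}\otimes \I_{Z\cup Z'}\bigr)\cong H^i\bigl(J,\B_{p,q|J}(-Z')\bigr).
\end{equation}
By Lemma \ref{lem:semistable}, the bundle $\B_{p,q|J}$ is semistable of slope $\mu=d\bigl(q-\frac{p}{g}\bigr)>1$. Comparing Euler characteristics in (\ref{eq:transfer}) gives $\tau(p,q)=n+\mu$.

A semistable bundle on an elliptic curve has $H^1=0$ if its slope is positive and $H^0=0$ if its slope is negative. If its slope is zero, it is an iterated extension of line bundles of degree zero \cite{At}, and its twist by a general line bundle of degree zero has no cohomology. A general effective divisor of positive degree on $J$ defines a general line bundle of that degree. Therefore, for a general $Z'$, the right hand side of (\ref{eq:transfer}) vanishes for $i\geq 1$ when $|Z'|=\lfloor \mu\rfloor$, and for $i=0$ when $|Z'|=\lceil \mu\rceil$. This is condition (\ref{eq:criterion}) for the point $[X_1,H]\in \F_g$.
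\end{proof}

\begin{lemma}\label{lem:numerics}
Let $g\geq 4$, let $(p,q)$ be in the range \emph{(\ref{eq:range})} with $1\leq p\leq g-1$, and define $d$ and $e$ by \emph{(\ref{eq:de})}. Then $d>g$, and either $\kappa>2$ or $\kappa=\frac{3}{2}$. Furthermore $G_1^2=G_2^2$, and both classes satisfy the hypotheses of Proposition \ref{prop:vanishing}.
\end{lemma}

\begin{proof}
From the definition of $d$ we compute
$$\frac{\kappa}{e}=\frac{(g+1)(e+2)}{2}-2p-2q.$$
If $q=2$, then $e=1$ and $d=2g-3-2p\geq g+1$, hence $\kappa=d-\frac{g-1}{2}>2$. If $q\geq 3$ and $p+q\leq g$, then $e=q-1\geq 2$, so that $d\geq g+1$ and $\kappa\geq 2e\geq 4$. Finally, if $q\geq 3$ and $p+q\geq g+1$, then $e=q$ and
$$d=g-1+(q-2)(g-2)+2(g-1-p),\qquad \frac{\kappa}{q}=\frac{(q-2)(g-3)}{2}+2(g-1-p).$$
Again $d\geq g+1$. Moreover $\kappa>2$, unless $(g,p,q)=(4,3,3)$, in which case $\kappa=\frac{3}{2}$.

In each of these three cases $j:=2q-2-e\geq 1$. The coordinates of $G_1$ and $G_2$ are
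$$\Bigl(j+2,\ \frac{(g+1)j}{2},\ -1\Bigr)\qquad \mbox{and}\qquad \Bigl(j,\ \frac{(g+1)(j+2)}{2},\ -1\Bigr)$$
respectively. Thus $\alpha(G_i)>0$ and $2\beta(G_i)-\alpha(G_i)\geq gj-2\geq 2$. We also find that
$$G_1^2=G_2^2=\frac{(g+1)j(j+2)}{2}-\kappa=2q(g+1)(q-1-e)+2e(p+q).$$
This number equals $2(q-1)(p+q)$ if $e=q-1$, and $2q(p+q-g-1)$ if $e=q$. By (\ref{eq:de}) it is non-negative.
\end{proof}

\section{Theta divisors on curves in $|gH|$}\label{sec:theta}

Theorem \ref{thm:fixed} already implies Theorem \ref{thm:interp} outside a countable union of proper subvarieties of $\F_g$. In order to obtain a Zariski open set, we show that interpolation propagates from $\B_{p,q}$ to $\B_{p,q+g}$.

Following Raynaud \cite{R}, a vector bundle $\mathcal E$ on a curve $C$ is said to \emph{have a theta divisor} if $H^0(C,\mathcal E\otimes \xi)=H^1(C,\mathcal E\otimes \xi)=0$ for some line bundle $\xi$. If $C$ is smooth and connected, the same then holds for a general line bundle of the degree of $\xi$. Line bundles on curves are unobstructed, so this condition is open in families of nodal curves endowed with a vector bundle.

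\begin{proposition}\label{prop:theta}
Let $g\geq 4$. There is a non-empty Zariski open subset $U\subseteq \F_g$ such that, for $[X,H]\in U$ and a general curve $C\in |gH|$, the bundles $\bigwedge^p M_{H|C}$ have theta divisors for all $0\leq p\leq g$.
\end{proposition}

\begin{proof}
We take $d=2g$ and $e=4$, so that $\kappa=8$, and consider the class $D:=gH-F$ on the corresponding surface $X_0$. We have
$$\alpha(D)=2(g-2),\qquad \beta(D)=(g-2)(g+1),\qquad D^2=2g^2(g-3)>0.$$
Proposition \ref{prop:vanishing} applies, hence $H^1(X_0,D)=0$ and $D\cdot \Delta\geq -1$ for every effective root $\Delta$. All intersection numbers in $\Lambda_{2g,4}$ are even. Thus $D$ is nef and, by (a), globally generated. We choose a smooth connected curve in $|D|$, denoted again by $D$.

Since $D\cdot (H-gE)=0$, the two line bundles appearing in (\ref{eq:filtration}) have the same degree on $D$. After a general twist bringing this degree to $g(D)-1$, neither has any cohomology. Therefore $\bigwedge^p M_{H|D}$ has a theta divisor.

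As $H^1(X_0,D)=0$, the curve $D$ deforms together with $X_0$ to a smooth curve $D_1$ with the same property, lying on an elliptic deformation $X_1$. A general $J\in |F|$ meets $D_1$ transversally. By Lemma \ref{lem:semistable}, the bundle $\bigwedge^p M_{H|J}$ is semistable of integral slope $-2p$, hence it also has a theta divisor. We now argue as in \cite[Section 2]{FLa}. For a line bundle $\xi$ on the nodal curve $Y:=D_1\cup J\in |gH|$, we have the exact sequence
$$0\longrightarrow \bigwedge^p M_{H|J}\otimes \xi(-D_1\cap J)\longrightarrow \bigwedge^p M_{H|Y}\otimes \xi\longrightarrow \bigwedge^p M_{H|D_1}\otimes \xi\longrightarrow 0.$$
The restrictions of $\xi$ to $J$ and to $D_1$ can be prescribed independently, and we choose them so that the outer terms have no cohomology. Thus $\bigwedge^p M_{H|Y}$ has a theta divisor for every $p$. The pairs $(X,C)$ with $C\in |gH|$ form a projective bundle over the moduli stack of polarized $K3$ surfaces of genus $g$. This space is irreducible, and the conclusion follows by openness.
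\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
We take $[X,H]$ in the intersection of $U$ with the finitely many sets $U_{p,q}$ for which $q\leq g+2$, and we treat the remaining values of $q$ by induction. Let $q\geq g+3$ and let $C\in |gH|$ be a general curve. It is smooth of genus $g(C)=g^2(g-1)+1$, and
$$k:=\frac{\chi(C,\B_{p,q|C})}{\mathrm{rk}(\B_{p,q})}=(2g-2)(qg-p)-g^2(g-1)$$
is an integer. Since $qg-p>g^2$, we have $k\geq g(C)$. For a general set $Z'\subseteq C$ of $k$ points, $H^{\otimes q}_{|C}(-Z')$ is therefore a general line bundle of its degree, and by Proposition \ref{prop:theta} the bundle $\B_{p,q|C}(-Z')$ has no cohomology. The sequence (\ref{eq:horace}) gives
$$H^i\bigl(X,\B_{p,q}\otimes \I_{Z\cup Z'}\bigr)\cong H^i\bigl(X,\B_{p,q-g}\otimes \I_Z\bigr)$$
for every finite set $Z\subseteq X\setminus C$. As $\tau(p,q)=\tau(p,q-g)+k$ and $q-g\geq 3$, condition (\ref{eq:criterion}) for $\B_{p,q}$ follows from the same condition for $\B_{p,q-g}$.
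\end{proof}

\section{The Betti table of a general set of points}\label{sec:betti}

It remains to translate Theorem \ref{thm:interp} into a statement on syzygies. For large $\gamma$ this translation is carried out in \cite{FMP}. In our range the rows contributed by $\Gamma$ may overlap with those of $X$, so we give the details.

For a graded $S$-module $N$ we write $K_{p,q}(N):=\mathrm{Tor}^S_p(N,\mathbb C)_{p+q}$, and we set $K_{p,q}(X):=K_{p,q}(S(X))$, and likewise for $\Gamma$. A general $K3$ surface $X\subseteq \PP^g$ is projectively normal and arithmetically Gorenstein, and the only non-zero group $K_{p,q}(X)$ with $q\geq 3$ is $K_{g-2,3}(X)\cong \mathbb C$. By Voisin's theorem \cite{V1}, \cite{V2}, it also satisfies
\begin{equation}\label{eq:voisin}
K_{p,2}(X)=0\qquad \mbox{for } \ p<\Bigl\lfloor \frac{g-1}{2}\Bigr\rfloor.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
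Let $\gamma\geq 2g+8$ and let $I:=\bigoplus_q H^0(X,\I_{\Gamma}(q))$ be the ideal of $\Gamma$ in $S(X)$. Since $\Gamma$ is general, (\ref{eq:u}) implies that
$$H^0\bigl(X,\I_{\Gamma}(u-1)\bigr)=0\qquad \mbox{and}\qquad H^1\bigl(X,\I_{\Gamma}(u)\bigr)=0.$$
We also have $H^2(X,\I_{\Gamma}(u-1))=0$, because $u\geq 2$. Thus $I$ is $(u+1)$-regular and vanishes in degrees smaller than $u$, so that $K_{p,q}(I)=0$ for $q\neq u,u+1$. The exact sequences
$$0\longrightarrow \B_{p,q}\otimes \I_{\Gamma}\longrightarrow \bigwedge^p H^0(X,H)\otimes \I_{\Gamma}(q)\longrightarrow \B_{p-1,q+1}\otimes \I_{\Gamma}\longrightarrow 0$$
identify the remaining Koszul groups as
\begin{equation}\label{eq:koszul}
K_{p,u}(I)\cong H^0(X,\B_{p,u}\otimes \I_{\Gamma}),\qquad K_{p-1,u+1}(I)\cong H^1(X,\B_{p,u}\otimes \I_{\Gamma}).
\end{equation}
Note that $H^2(X,\B_{p,u}\otimes \I_{\Gamma})$ is dual to $H^0(X,\B_{g-p,1-u})=0$.

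We claim that for each $p$ one of the two groups in (\ref{eq:koszul}) vanishes. If $u\geq 3$, or if $u=2$ and $p\leq p_0:=\lfloor g/2\rfloor-2$, this is Theorem \ref{thm:interp}. When $u=2$, we have moreover
$$\tau(p_0,2)\leq 4g-2-4p_0\leq 2g+8\leq \gamma,$$
hence $K_{p_0,2}(I)=0$. The lowest strand of a minimal free resolution has no gaps, so that
\begin{equation}\label{eq:strand}
K_{p,2}(I)=0\qquad \mbox{for all } p\geq p_0.
\end{equation}
This proves the claim. Observe that (\ref{eq:strand}) holds trivially for $u\geq 3$. Using (\ref{eq:chi}), we conclude that
\begin{equation}\label{eq:bettiI}
\begin{split}
\dim K_{p,u}(I)&=\binom{g}{p}\max\bigl\{\tau(p,u)-\gamma,\ 0\bigr\},\\
\dim K_{p-1,u+1}(I)&=\binom{g}{p}\max\bigl\{\gamma-\tau(p,u),\ 0\bigr\}.
\end{split}
\end{equation}

We now consider the long exact sequence
$$\cdots \longrightarrow K_{p,q}(I)\stackrel{\iota_{p,q}}{\longrightarrow} K_{p,q}(X)\longrightarrow K_{p,q}(\Gamma)\longrightarrow K_{p-1,q+1}(I)\longrightarrow K_{p-1,q+1}(X)\longrightarrow \cdots.$$
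The map $\iota_{p,q}$ is zero for $q\leq 1$, since its source vanishes. It is zero for $q=2$, by (\ref{eq:voisin}) and (\ref{eq:strand}). For $q\geq 3$ its target vanishes, unless $(p,q)=(g-2,3)$. The source of $\iota_{g-2,3}$ is a quotient of $H^0(X,\B_{g-2,3}\otimes \I_{\Gamma})$. Since $\tau(g-2,3)=4g+4-\frac{2}{g}$, Theorem \ref{thm:interp} shows that this group is zero for $\gamma\geq 4g+4$. In that range we obtain
$$b_{p,q}(\Gamma)=b_{p,q}(X)+\dim K_{p-1,q+1}(I)$$
for all $p$ and $q$, and the stated formulas follow from (\ref{eq:bettiI}). For $2g+8\leq \gamma\leq 4g+3$, the map $\iota_{g-2,3}$ has rank at most one, and its rank has to be subtracted from $b_{g-1,2}(\Gamma)$ and from $b_{g-2,3}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mrc}]
For $u\geq 5$ we have $\gamma\geq 16g-14\geq 4g+4$, and the rows $u-1$ and $u$ of the Betti table of $X$ are zero. Theorem \ref{thm:betti} then gives (\ref{eq:mrc}).
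\end{proof}

\subsection{Open questions}
Two problems are left unanswered by our method. The first concerns the surface: the result of \cite{FMP} applies to every canonical curve, whereas a proof by specialization does not describe the open subset of $\F_g$ it produces.

\begin{question}
Does the Minimal Resolution Conjecture hold for every $K3$ surface $X\subseteq \PP^g$ with $\Pic(X)=\mathbb Z\cdot H$?
\end{question}

The second concerns small sets of points. For $q=2$ and $2p>g-4$, the choice $e=1$ leads to elliptic curves of degree $d=2g-3-2p\leq g$. These do not span $\PP^g$, and Lemma \ref{lem:semistable} breaks down.

\begin{question}
For which $p>\frac{g-4}{2}$ does $\B_{p,2}$ satisfy interpolation on a general $K3$ surface of genus $g$? What are the Betti numbers of fewer than $2g+8$ general points on such a surface?
\end{question}

\end{document}
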